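\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\TS}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\X}{\mathbf{X}\,}
\newcommand{\F}{\mathbf{F}\,}
\newcommand{\G}{\mathbf{G}\,}
\newcommand{\U}{\mathbin{\mathbf{U}}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Mul}{\mathrm{Mul}}
\renewcommand{\phi}{\varphi}

\title{One Reduction Suffices for\\ HyperLTL and HyperCTL$^*$ Satisfiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
HyperLTL and HyperCTL$^*$ extend LTL and CTL$^*$ with variables that range over executions. Fortin, Kuijer, Totzke, and Zimmermann proved that their satisfiability problems are $\Sigma^1_1$-complete and $\Sigma^2_1$-complete, respectively. We give a short, self-contained proof of both results.

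The two lower bounds come from a single reduction. It reads an arbitrary set of traces as a relational structure, so the shape of a model never has to be specified. The reduction yields $\Sigma^1_1$-hardness as it stands, and $\Sigma^2_1$-hardness once the CTL formula $\mathbf{AG}(\mathbf{EX}\,a\wedge\mathbf{EX}\,\neg a)$ is added. The two upper bounds come from guessing a small model together with its satisfaction relation.
\end{abstract}

\section{Introduction}

Whether a system leaks a secret cannot be read off any one of its executions: executions have to be compared. Requirements of this kind are called hyperproperties~\cite{CS10}, and the standard languages for them are HyperLTL and HyperCTL$^*$~\cite{CFK14}. For instance,
\[
\forall\pi.\ \exists\pi'.\ \G\big(\neg s_{\pi'}\wedge(o_\pi\leftrightarrow o_{\pi'})\big)
\]
says that every observable behaviour of $o$ can also occur without the secret event $s$. In HyperLTL all quantifiers come first and range over a set of traces. In HyperCTL$^*$ they may also occur below temporal operators, and they range over paths of a transition system.

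Model checking of finite systems is decidable for both logics~\cite{CFK14}, but satisfiability is not. Finkbeiner and Hahn showed undecidability for HyperLTL~\cite{FH16}, and Rabe showed $\Sigma^1_1$-hardness for HyperCTL$^*$~\cite{Rab16}. The exact answer is due to Fortin, Kuijer, Totzke, and Zimmermann~\cite[Theorems~3.1 and~5.1]{FKTZ25}: satisfiability is $\Sigma^1_1$-complete for HyperLTL and $\Sigma^2_1$-complete for HyperCTL$^*$.

Their two lower bounds have separate proofs. For HyperLTL they rely on Harel's theorem on recurring tilings~\cite{Har85}. For HyperCTL$^*$ they specify a particular model. A five-part sentence enforces a binary tree together with a separate copy of each of its branches. These copies carry marks for the third-order variables, which a further sentence keeps consistent. An eight-part sentence defines a set of traces encoding addition and multiplication, and all of these are then combined in one transition system. Their upper bound for HyperCTL$^*$ iterates a Skolem function up to the first uncountable ordinal and then encodes a model-checking game.

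\paragraph{Our Contributions.}
We prove both completeness theorems with less machinery.

The main simplification is in the lower bounds. We let each trace do two unrelated jobs. On one proposition, $a$, it offers a subset of $\N$ as a value for variables. On the other propositions it stores a tuple of subsets of $\N$ in some relation. A relation holds of a tuple if \emph{some} trace stores it. Under this reading every nonempty set of traces describes a structure, so there is no format or consistency condition to enforce, and first-order logic over the structure translates directly into HyperLTL. Addition, multiplication, and third-order variables are all just relations, the first two being fixed by their usual recursion equations.

This gives $\Sigma^1_1$-hardness without tilings. For $\Sigma^2_1$-hardness we only need, in addition, that every subset of $\N$ is offered as a value. Since $a$ is independent of the stored tuples, it suffices to ask that each reachable vertex have a successor with $a$ and a successor without it.

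For the upper bounds we close a part of a model under witnesses for existential formulas, and then guess the resulting small model and its satisfaction relation. This needs neither Skolem normal forms nor games, and a count of terms replaces the iteration along ordinals. The only external facts we use are the standard codings in arithmetic. Section~\ref{sec:related} lists the ideas that we take from earlier work.

\section{Preliminaries}

Let $\AP$ be a countable set of propositions. A sentence mentions only finitely many of them, and the others play no role in its evaluation. A \emph{trace} is a map $t\colon\N\to2^{\AP}$. A \emph{transition system} $\TS=(V,E,v_I,\lambda)$ is a directed graph of any cardinality in which every vertex has a successor, with an initial vertex $v_I$ and a labelling $\lambda\colon V\to2^{\AP}$. Paths are infinite and may start at any vertex. We write $\cont$ for the cardinality of $2^\N$.

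\subsection{HyperLTL and HyperCTL$^*$}\label{sec:logics}

We treat the two logics together. \emph{Formulas} are generated by
\[
\phi ::= p_\pi\mid\neg\phi\mid\phi\vee\phi\mid\X\phi\mid\phi\U\phi\mid\exists\pi.\ \phi,
\]
with $p\in\AP$ and $\pi$ from a countably infinite set of variables. The other Boolean connectives, $\forall$, $\mathbf F$ (eventually), and $\mathbf G$ (always) are the usual abbreviations. A \emph{HyperCTL$^*$ sentence} has no free variables and no temporal operator outside the scope of all quantifiers. It is a \emph{HyperLTL sentence} if it has the form $Q_1\pi_1\cdots Q_k\pi_k.\ \psi$ with $Q_i\in\{\exists,\forall\}$ and $\psi$ quantifier-free.

Let $M$ be a nonempty set of traces or a transition system. Its \emph{runs} are the suffixes of its traces in the first case and its paths in the second. An \emph{assignment over $M$} is a finite list $\Pi=(\pi_1,\rho_1)\cdots(\pi_k,\rho_k)$ of variables paired with runs. We write $\varepsilon$ for the empty list, $\Pi(\pi)$ for the run in the last entry for $\pi$, and $\Pi[j,\infty)$ for the \emph{shift} of $\Pi$ that deletes the first $j$ positions of every run. If $M$ is a set of traces, the runs \emph{available at $\Pi$} are the members of $M$. If $M$ is a transition system, they are the paths from $\rho_k(0)$, or from $v_I$ when $k=0$. Satisfaction is defined by
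\begin{itemize}
\item $(M,\Pi)\models p_\pi$ iff $\Pi(\pi)$ is defined and $p$ holds at its first position,
\item $(M,\Pi)\models\neg\psi$ iff $(M,\Pi)\not\models\psi$,
\item $(M,\Pi)\models\psi\vee\psi'$ iff $(M,\Pi)\models\psi$ or $(M,\Pi)\models\psi'$,
\item $(M,\Pi)\models\X\psi$ iff $(M,\Pi[1,\infty))\models\psi$,
\item $(M,\Pi)\models\psi\U\psi'$ iff, for some $j$, $(M,\Pi[j,\infty))\models\psi'$ and $(M,\Pi[i,\infty))\models\psi$ for all $i<j$,
\item $(M,\Pi)\models\exists\pi.\ \psi$ iff $(M,\Pi\cdot(\pi,\rho))\models\psi$ for some run $\rho$ available at $\Pi$.
\end{itemize}
We write $M\models\phi$, and call $M$ a \emph{model} of $\phi$, if $(M,\varepsilon)\models\phi$. HyperLTL satisfiability asks for a model that is a set of traces,\footnote{Admitting the empty set does not change the complexity. It satisfies exactly the sentences that start with $\forall$, and a dummy existential quantifier in front of a sentence rules it out.} and HyperCTL$^*$ satisfiability for one that is a transition system.

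Over nonempty sets of traces, the usual prenex rules apply to every closed formula with no quantifier below a temporal operator. We identify such a formula with its prenex form, which is a HyperLTL sentence.

\subsection{The classes $\Sigma^1_1$ and $\Sigma^2_1$}

Arithmetic has variables $x,y,z$ for numbers, $Y$ for sets of numbers, and $\Y$ for sets of such sets. Its atoms are $s=s'$, $s<s'$, $s\in Y$, and $Y\in\Y$, where $s,s'$ are terms over $0,1,+,\cdot$.
\begin{itemize}
\item A \emph{$\Sigma^1_1$-formula} is $\exists Y_1\cdots\exists Y_l.\ \theta$, where $\theta$ quantifies only over numbers.
\item A \emph{$\Sigma^2_1$-formula} is $\exists\Y_1\cdots\exists\Y_m.\ \theta$, where $\theta$ quantifies only over numbers and sets of numbers.
\end{itemize}
Thus a $\Sigma^1_1$-formula is a special $\Sigma^2_1$-formula with $m=0$. The classes $\Sigma^1_1$ and $\Sigma^2_1$ consist of the sets $\{n\in\N\mid\Phi(n)\text{ is true}\}$ defined by such formulas $\Phi(x)$. Quantifying over functions instead of sets gives the same classes, as functions can be replaced by their graphs. Hardness refers to computable many-one reductions.

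We use the standard codings~\cite{Rog87}. Propositions, variables, formulas, and finite lists of numbers are coded by numbers, and every computable relation is definable with number quantifiers. A finite or infinite sequence of sets $A_i\subseteq\N$ is coded by the single set $\{\langle i,n\rangle\mid n\in A_i\}$.

\section{Satisfiability of HyperLTL is $\Sigma^1_1$-complete}\label{sec:ltl}

We begin with the linear-time logic.

\begin{thm}[Fortin et al.~\cite{FKTZ25}]\label{thm:ltl}
The set of satisfiable HyperLTL sentences is $\Sigma^1_1$-complete.
\end{thm}

Membership is Lemma~\ref{lem:ltl-in} and hardness is Lemma~\ref{lem:ltl-hard}. The tools for both are stated so that Section~\ref{sec:ctl} can reuse them unchanged.

\subsection{The problem is in $\Sigma^1_1$}

Let $M$ be a nonempty set of traces or a transition system. For each formula $\chi=\exists\pi.\ \psi$ and each $\Pi$ with $(M,\Pi)\models\chi$, choose a \emph{witness} $w(\chi,\Pi)$, that is, a run $\rho$ available at $\Pi$ with $(M,\Pi\cdot(\pi,\rho))\models\psi$. A \emph{part} of a set of traces is a nonempty subset. A \emph{part} of a transition system is a transition system obtained by restricting it to a set of vertices containing $v_I$. A part $M'$ of $M$ is \emph{closed} if every witness $w(\chi,\Pi)$ with $\Pi$ over $M'$ is a trace, respectively a path, of $M'$.

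\begin{lem}\label{lem:closed}
A closed part $M'$ of $M$ satisfies the same sentences as $M$.
\end{lem}

\begin{proof}
We show by induction on $\chi$ that $(M',\Pi)\models\chi$ iff $(M,\Pi)\models\chi$, for all $\Pi$ over $M'$. Assignments over $M'$ are closed under shifts, so only the case $\chi=\exists\pi.\ \psi$ needs an argument. A run available in $M'$ is available in $M$, which gives the forward direction. Conversely, if $(M,\Pi)\models\chi$, then $w(\chi,\Pi)$ is available at $\Pi$ in $M'$, and the induction hypothesis applies to $\psi$.
\end{proof}

This lemma will provide small models. To verify a model, we guess its whole satisfaction relation. Call a set $S$ of pairs $(\psi,\Pi)$ a \emph{truth table} for $M$ if it obeys the six equivalences of Section~\ref{sec:logics} with ``$(\psi,\Pi)\in S$'' in place of ``$(M,\Pi)\models\psi$''. By induction on $\psi$, the satisfaction relation is the only truth table. Hence
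\begin{equation}\label{eq:table}
M\models\phi\quad\text{iff}\quad\text{some truth table for $M$ contains $(\phi,\varepsilon)$.}
\end{equation}
The same induction works when assignments are given by codes, even if an assignment has several codes.

\begin{lem}\label{lem:ltl-in}
The set of satisfiable HyperLTL sentences is in $\Sigma^1_1$.
\end{lem}

\begin{proof}
Given a model, let $T_0$ consist of one of its traces, and obtain $T_{i+1}$ from $T_i$ by adding all witnesses for assignments over $T_i$. Each $T_i$ is countable, and their union is closed because assignments are finite. By Lemma~\ref{lem:closed}, every satisfiable sentence has a countable model.

Let a set $L\subseteq\N$ code the traces $t_0,t_1,\dots$ with $t_n(i)=\{p\mid\langle n,i,p\rangle\in L\}$. Every nonempty countable set of traces has such a code. An assignment is coded by a list of triples $(\pi,n,j)$, each binding $\pi$ to the suffix of $t_n$ from position $j$, and thus by a number. Looking up a variable, shifting, and appending an entry are computable on these codes. So the six equivalences quantify only over numbers. For instance, the last one says that for all $\pi$, $\psi$, and $\Pi$,
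\[
(\exists\pi.\ \psi,\ \Pi)\in S\ \leftrightarrow\ \exists n.\ (\psi,\ \Pi\cdot(\pi,n,0))\in S.
\]
By \eqref{eq:table}, a sentence $\phi$ is satisfiable iff there are $L,S\subseteq\N$ such that $S$ obeys these equivalences and contains $(\phi,\varepsilon)$. This is a $\Sigma^1_1$-formula in the code of $\phi$.
\end{proof}

\subsection{The problem is $\Sigma^1_1$-hard}

We first show that HyperLTL can speak about arbitrary relations between subsets of $\N$. Arithmetic is then a special case.

\paragraph{Structures.}
Fix finitely many relation symbols of arity at most three. A \emph{structure} $\A$ consists of a nonempty domain $D\subseteq2^\N$ and a relation $R^\A\subseteq(2^\N)^k$ for each $k$-ary symbol $R$. It is \emph{full} if $D=2^\N$. We represent the number $n$ by the set $\{n\}$. \emph{Relational formulas} are built with $\neg$, $\vee$, $\exists x$, and $\exists Y$ from the atoms
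\[
x=0,\qquad y=x+1,\qquad x=y,\qquad x<y,\qquad x\in Y,\qquad R(u_1,\dots,u_k),
\]
where each $u_i$ is a number variable or a set variable. In $\A$, set variables range over $D$ and number variables over the numbers represented in $D$. The first five atoms have their standard meaning.

\paragraph{Sets of traces as structures.}
We use propositions $a,b^1,b^2,b^3$, and each relation symbol is a proposition too. The \emph{$p$-track} of a trace $t$ is the set $[p]_t=\{i\mid p\in t(i)\}$. Every nonempty set $T$ of traces describes a structure $\str(T)$, given by
\[
D=\{[a]_t\mid t\in T\},\qquad
R^{\str(T)}=\{([b^1]_t,\dots,[b^k]_t)\mid t\in T,\ R\in t(0)\}.
\]

Every full structure $\A$ is described in this way. For each $R$ and each $(A_1,\dots,A_k)\in R^\A$, take the trace $r$ with $[R]_r=\{0\}$, with $[b^i]_r=A_i$ for $i\le k$, and with all other tracks empty. These traces and the blank trace $\emptyset^\omega$ are the \emph{records} of $\A$. Let $T_\A$ contain all traces obtained from a record by filling in the $a$-track arbitrarily. Then
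\begin{equation}\label{eq:records}
\str(T_\A)=\A.
\end{equation}

We translate relational formulas by a map $h$ that reuses their variables as trace variables. It commutes with $\neg$ and $\vee$, and
\begin{align*}
h(x=0)&=a_x, & h(y=x+1)&=\F(a_x\wedge\X a_y),\\
h(x=y)&=\F(a_x\wedge a_y), & h(x<y)&=\F(a_x\wedge\X\F a_y),\\
h(x\in Y)&=\F(a_x\wedge a_Y), & h(\exists Y.\ \theta)&=\exists Y.\ h(\theta).
\end{align*}
The two remaining cases, with $\pi$ a fresh variable, are
\begin{align*}
h(\exists x.\ \theta)&=\exists x.\ \big(\neg a_x\U(a_x\wedge\X\G\neg a_x)\big)\wedge h(\theta),\\
h(R(u_1,\dots,u_k))&=\exists\pi.\ R_\pi\wedge\bigwedge\nolimits_{i=1}^k\G(b^i_\pi\leftrightarrow a_{u_i}).
\end{align*}
No quantifier occurs below a temporal operator, so $h$ maps sentences to HyperLTL sentences.

\begin{lem}\label{lem:h}
For every nonempty set $T$ of traces and every relational sentence $\theta$, we have $T\models h(\theta)$ iff $\str(T)\models\theta$.
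\end{lem}

\begin{proof}
We use induction on $\theta$, allowing free variables. A variable bound to $t\in T$ on the left takes the value $[a]_t$ on the right, and for number variables this value is required to be a singleton. The first five atoms and the Boolean connectives are immediate. The formula $h(R(u_1,\dots,u_k))$ spells out the definition of $R^{\str(T)}$. For the quantifiers, $[a]_t$ ranges over $D$ as $t$ ranges over $T$, and the until formula holds exactly when $[a]_t$ is a singleton.
\end{proof}

\paragraph{The reduction.}
Let $\Phi=\exists\Y_1\cdots\exists\Y_m.\ \theta$ be a $\Sigma^2_1$-sentence. By naming subterms with quantified number variables, we may assume that each atom of $\theta$ is one of the first five atoms above, or $x+y=z$, or $x\cdot y=z$, or $Y\in\Y_i$. Replace the last three by $\Add(x,y,z)$, $\Mul(x,y,z)$, and $R_i(Y)$, and call the resulting relational sentence $\theta'$. Let $\alpha$ be the conjunction of $\exists x.\ x=0$, of $\forall x.\ \exists y.\ y=x+1$, and of the universal closures of
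\begin{align*}
\Add(x,y,z)&\leftrightarrow(y=0\wedge z=x)\vee\exists y',z'.\ \big(y=y'+1\wedge\Add(x,y',z')\wedge z=z'+1\big),\\
\Mul(x,y,z)&\leftrightarrow(y=0\wedge z=0)\vee\exists y',z'.\ \big(y=y'+1\wedge\Mul(x,y',z')\wedge\Add(z',x,z)\big).
\end{align*}
Our reduction is the computable map
\[
\Phi\ \longmapsto\ \phi_\Phi=h(\alpha\wedge\theta').
\]

\begin{lem}\label{lem:reduction}
Let $\Phi$ be a $\Sigma^2_1$-sentence.
\begin{enumerate}
\item If $\Phi$ is true, then $T_\A\models\phi_\Phi$ for some full structure $\A$.
\item Let $T\models\phi_\Phi$. If $\str(T)$ is full, or if $\Phi$ is a $\Sigma^1_1$-sentence, then $\Phi$ is true.
\end{enumerate}
\end{lem}

\begin{proof}
The first two conjuncts of $\alpha$ say that every number is in the domain. Given this, induction on $y$ shows that the other two hold iff $\Add$ and $\Mul$ agree, on triples of numbers, with the graphs of addition and multiplication. So in a structure $\A$ satisfying $\alpha$, the sentence $\theta'$ says that $\theta$ holds when each $\Y_i$ is interpreted as $R_i^\A$ and set quantifiers are restricted to the domain of $\A$.

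(1) Take the full structure $\A$ in which $\Add$ and $\Mul$ are the two graphs and the $R_i$ are values of the $\Y_i$ that make $\theta$ true. Then $\A\models\alpha\wedge\theta'$. Apply \eqref{eq:records} and Lemma~\ref{lem:h}.

(2) By Lemma~\ref{lem:h}, $\str(T)\models\alpha\wedge\theta'$. If $\str(T)$ is full, the restriction of the set quantifiers is void, so $\Phi$ is true. If $\Phi$ is a $\Sigma^1_1$-sentence, its only set quantifiers form a leading existential block. Sets that witness this block in the domain also witness it in $2^\N$, so again $\Phi$ is true.
\end{proof}

\begin{lem}\label{lem:ltl-hard}
The set of satisfiable HyperLTL sentences is $\Sigma^1_1$-hard.
\end{lem}

\begin{proof}
Let $\Phi(x)$ be a $\Sigma^1_1$-formula and $n\in\N$. By Lemma~\ref{lem:reduction}, $\Phi(n)$ is true iff $\phi_{\Phi(n)}$ is satisfiable.
\end{proof}

\section{Satisfiability of HyperCTL$^*$ is $\Sigma^2_1$-complete}\label{sec:ctl}

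We now turn to the branching-time logic, with no restriction on the size of models.

\begin{thm}[Fortin et al.~\cite{FKTZ25}]\label{thm:ctl}
The set of satisfiable HyperCTL$^*$ sentences is $\Sigma^2_1$-complete.
\end{thm}

Each direction needs one addition to Section~\ref{sec:ltl}. Membership (Lemma~\ref{lem:ctl-in}) needs a closed part of size at most $\cont$. Hardness (Lemma~\ref{lem:ctl-hard}) needs a sentence that makes the described structure full.

\subsection{The problem is in $\Sigma^2_1$}

A witness now depends on infinitely many vertices, so countably many rounds of adding witnesses need not produce a closed part. Instead we name each vertex we need by a countable term, and count the terms.

\begin{lem}\label{lem:small}
Every transition system has a closed part with at most $\cont$ vertices.
\end{lem}

\begin{proof}
For each existential formula $\chi$, each list of variables $\pi_1,\dots,\pi_k$, and each $n\in\N$, define a partial operation on vertices. Its arguments are the vertices $\rho_i(j)$, for $1\le i\le k$ and $j\in\N$, of $k$ paths. Its value is the $n$-th vertex of $w(\chi,(\pi_1,\rho_1)\cdots(\pi_k,\rho_k))$, if this witness exists. There are countably many operations, each has countably many arguments, and those with $k=0$ are constants.

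A \emph{term} is a tree without infinite branches in which each node is labelled by an operation and has one child per argument. Its value, if defined, is obtained by applying the operations from the leaves to the root. Let $W$ be the set of values of terms. Numbering the children of each node presents a term as a partial map from $\N^*$ to the set of operations. Both sets are countable, so $|W|\le\cont$.

The set $W$ is closed under the operations: choose a term for each argument and place these terms below a new root. Hence a witness $w(\chi,\Pi)$ stays in $W$ whenever the paths of $\Pi$ do. Every vertex of $W$ lies on such a witness, and so has a successor in $W$. Finally, $v_I\in W$, as it is the first vertex of $w(\exists\pi.\ (a_\pi\vee\neg a_\pi),\varepsilon)$. So the restriction to $W$ is a closed part.
\end{proof}

\begin{lem}\label{lem:ctl-in}
The set of satisfiable HyperCTL$^*$ sentences is in $\Sigma^2_1$.
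\end{lem}

\begin{proof}
By Lemmas~\ref{lem:closed} and~\ref{lem:small}, it suffices to consider transition systems with $V\subseteq2^\N$ and $v_I=\emptyset$. A path is then a sequence of subsets of $\N$, so it is coded by one subset of $\N$. The same holds for an assignment, which consists of finitely many paths and a list of variables. Therefore $V$, $E$, the labelling $L=\{(v,p)\mid p\in\lambda(v)\}$, and a truth table $S$ are each coded by a subset of $2^\N$.

Reading off a vertex, shifting, and appending an entry only rearrange the components of a code, so they are definable with number quantifiers. A set codes a path iff each pair of consecutive components is in $E$, and availability is an equality between two vertices. Thus, given $V,E,L,S$, quantifiers over numbers and sets of numbers suffice to say that $V,E,L$ describe a transition system and that $S$ obeys the six equivalences. By \eqref{eq:table}, a sentence $\phi$ is satisfiable iff there are such $V,E,L,S\subseteq2^\N$ with $(\phi,\varepsilon)\in S$. This is a $\Sigma^2_1$-formula in the code of $\phi$.
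\end{proof}

\subsection{The problem is $\Sigma^2_1$-hard}

All paths from the initial vertex share their first label, so we skip it. Let
\[
\Tr(\TS)=\{\lambda(\rho(1))\lambda(\rho(2))\cdots\mid\rho\text{ is a path of $\TS$ from $v_I$}\}.
\]
For a HyperLTL sentence $\phi=Q_1\pi_1\cdots Q_k\pi_k.\ \psi$, put $\phi^+=Q_1\pi_1\cdots Q_k\pi_k.\ \X\psi$. In a transition system, every quantifier of $\phi^+$ ranges over the paths from $v_I$. Hence
\begin{equation}\label{eq:plus}
\TS\models\phi^+\quad\text{iff}\quad\Tr(\TS)\models\phi.
\end{equation}
Our only use of quantifiers below a temporal operator is the sentence
\[
\beta=\forall\pi.\ \G\big((\exists\pi'.\ \X a_{\pi'})\wedge(\exists\pi'.\ \X\neg a_{\pi'})\big),
\]
which is $\mathbf{AG}(\mathbf{EX}\,a\wedge\mathbf{EX}\,\neg a)$ in CTL notation. It says that every reachable vertex has a successor with $a$ and a successor without $a$.

\begin{lem}\label{lem:beta}
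\leavevmode
\begin{enumerate}
\item If $\TS\models\beta$, then $\str(\Tr(\TS))$ is full.
\item For every full structure $\A$ there is a transition system $\TS_\A\models\beta$ with $\Tr(\TS_\A)=T_\A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given $A\subseteq\N$, start at $\rho(0)=v_I$ and choose each successor $\rho(i+1)$ so that it carries $a$ iff $i\in A$. The resulting member of $\Tr(\TS)$ has $a$-track $A$.

(2) Take an initial vertex $v_I$ with empty label, and a vertex $(r,i,c)$ with label $r(i)\cup c$ for each record $r$ of $\A$, each $i\in\N$, and each $c\subseteq\{a\}$. The edges are
\[
v_I\to(r,0,c)\qquad\text{and}\qquad(r,i,c)\to(r,i+1,c')
\]
for all $r,i,c,c'$. Then $\beta$ holds. A path from $v_I$ follows one record and chooses the $a$-track freely, so $\Tr(\TS_\A)=T_\A$.
\end{proof}

\begin{lem}\label{lem:ctl-hard}
A $\Sigma^2_1$-sentence $\Phi$ is true iff the HyperCTL$^*$ sentence $\beta\wedge\phi_\Phi^+$ is satisfiable. Consequently, the set of satisfiable HyperCTL$^*$ sentences is $\Sigma^2_1$-hard.
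\end{lem}

\begin{proof}
If $\Phi$ is true, take $\A$ from Lemma~\ref{lem:reduction}(1). Then $\TS_\A\models\beta\wedge\phi_\Phi^+$ by Lemma~\ref{lem:beta}(2) and \eqref{eq:plus}. Conversely, let $\TS\models\beta\wedge\phi_\Phi^+$. Then $\Tr(\TS)\models\phi_\Phi$ by \eqref{eq:plus}, and $\str(\Tr(\TS))$ is full by Lemma~\ref{lem:beta}(1). So $\Phi$ is true by Lemma~\ref{lem:reduction}(2). For a set defined by a $\Sigma^2_1$-formula $\Phi(x)$, the required reduction is $n\mapsto\beta\wedge\phi_{\Phi(n)}^+$.
\end{proof}

This completes the proof of Theorem~\ref{thm:ctl}.

\subsection{The size of models}

The system $\TS_\A$ also yields two further lower bounds from~\cite{FKTZ25}, neither of which was needed above. First, the bound $\cont$ on the size of models cannot be improved.

\begin{prop}
The sentence $\beta\wedge\forall\pi.\ \exists\pi'.\ \X\forall\pi''.\ \G(a_\pi\leftrightarrow b^1_{\pi''})$ is satisfiable, and each of its models has at least $\cont$ vertices.
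\end{prop}

\begin{proof}
By Lemma~\ref{lem:beta}(1), in a model of $\beta$ the second conjunct says that for every $A\subseteq\N$ there is a successor of $v_I$ from which all paths have $b^1$-track $A$. Different sets require different successors. The condition holds in $\TS_\A$ if $\A$ has a unary relation that contains every subset of $\N$.
\end{proof}

Second, allowing only countable models leaves the problem highly undecidable.

\begin{prop}
Truth in second-order arithmetic reduces to satisfiability of HyperCTL$^*$ over countable transition systems.
\end{prop}

\begin{proof}
A second-order sentence $\Phi$ is a $\Sigma^2_1$-sentence with $m=0$. If it is false, $\beta\wedge\phi_\Phi^+$ has no model. If it is true, the only relations of the structure $\A$ in the proof of Lemma~\ref{lem:reduction}(1) are the graphs of addition and multiplication. So there are countably many records, and the model $\TS_\A$ is countable.
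\end{proof}

\section{Related Work}\label{sec:related}

The closest work is that of Fortin et al.~\cite{FKTZ25}, to whom both theorems and the tight bound $\cont$ are due. We keep several of their ideas: the choice of a model plays the role of the existential third-order quantifiers, numbers are singleton tracks, and a sum or product is looked up on a trace that carries its arguments and its result. Our translations of $<$, $\in$, and number quantifiers follow theirs, and $\beta$ is a stripped-down form of their binary-tree condition. Truth tables extend their expansions of quantifier-free formulas to all formulas. What we change is that \emph{all} relations are stored in the same way, with no constraints on the traces and independently of the $a$-track. This makes the special-purpose sentences of their Lemmas~5.4 and~5.5, the consistency condition, and the tiling reduction unnecessary.

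Regaud and Zimmermann~\cite{RZ24} prove $\Sigma^2_1$-completeness for HyperQPTL. They already read sets off a single proposition while ignoring the others, and they obtain all sets by a propositional quantifier. Their reduction retains the consistency condition and imports the arithmetic sentence of Fortin et al. Techniques from~\cite{FKTZ25} have also been applied to second-order HyperLTL~\cite{FRZ26} and to asynchronous HyperLTL~\cite{RZ26}.

Countable models for HyperLTL were obtained by Finkbeiner and Zimmermann~\cite{FZ17}, essentially by the closure argument in Lemma~\ref{lem:ltl-in}. The remaining tools are classical. Lemma~\ref{lem:closed} is the Tarski--Vaught test~\cite{TV57}. Counting terms is a standard way to bound a generated subalgebra; see~\cite{Slo59} for algebras with infinitary operations. Letting set quantifiers range over a subfamily of $2^\N$ goes back to Henkin~\cite{Hen50}, and the recursive characterisation of addition and multiplication to Dedekind. Existential quantification of these two operations also appears in the work of Kontinen and Sandstr\"om on team logics for hyperproperties~\cite{KS21}.

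\section{Conclusion}

We have reproved that satisfiability is $\Sigma^1_1$-complete for HyperLTL and $\Sigma^2_1$-complete for HyperCTL$^*$, using one reduction and one kind of certificate. The proof shows where the gap between the two logics comes from. HyperLTL can already describe arbitrary relations between sets of numbers, but it cannot force all sets to be present. One fixed CTL formula can, and nothing else about branching time is needed for $\Sigma^2_1$-hardness.

\end{document}
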